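\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}

\subjclass[2020]{14D06, 14E05, 14E18}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{The refined motivic Serre invariant as a constant term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yasuda lifted the motivic Serre invariant to the rational Grothendieck
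ring of varieties modulo $(\LL-1)^{2}$, assuming desingularization and
weak factorization. We give a short proof that his lift does not depend
on the model. The lift is obtained from two coefficients of a motivic
zeta function by linear extrapolation, and this zeta function survives
a blowup because of a single polynomial identity. The argument also
accounts for the denominators in Yasuda's formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cO$ be a complete discrete valuation ring with fraction field $K$
and perfect residue field $k$, and let $X$ be a smooth projective
$K$-variety. We write $K_{0}(\Var_{k})$ for the Grothendieck ring of
$k$-varieties and $\LL$ for the class of the affine line. The motivic
Serre invariant $S(X)$ of Loeser and Sebag \cite{LS} lies in
$K_{0}(\Var_{k})/(\LL-1)$. Yasuda \cite{Ya} refined its rational version
to an element of
\[
\Lambda:=\bigl(K_{0}(\Var_{k})\otimes_{\ZZ}\QQ\bigr)/(\LL-1)^{2}.
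\]
The aim of this note is to give a simpler proof that the refinement is
well defined.

A \emph{regular snc model} of $X$ is a regular projective flat
$\cO$-scheme $\cX$ with generic fiber $X$ whose special fiber $\cX_{k}$
is a divisor with simple normal crossings. Call a blowup of $\cX$
\emph{admissible} if its center $Z\subset\cX_{k}$ is regular and has
normal crossings with $\cX_{k}$. The last condition asks that, near each
closed point, $Z$ be defined by part of a regular system of parameters
which includes equations of the components of $\cX_{k}$ through the
point. The result of an admissible blowup is again a regular snc model.
Our hypothesis is the one made in \cite{Ya}:

\begin{assumption}\label{assu}
\begin{enumerate}
\item (Desingularization) $X$ has a regular snc model.
\item (Weak factorization) Any two regular snc models of $X$ are joined
by a finite chain of regular snc models in which each step is an
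admissible blowup or the inverse of one.
\end{enumerate}
\end{assumption}

It is satisfied by curves, and in every dimension when $k$ has
characteristic zero; see \cite{Te,AT} and the discussion in
\cite[\S1]{Ya}.

Given a regular snc model $\cX$, let $\cX_{k}=\sum_{i\in I}a_{i}D_{i}$
be the decomposition into prime divisors. For $\emptyset\ne H\subset I$,
let $D_{H}^{\circ}$ be the set of points which lie on $D_{i}$ exactly
when $i\in H$.

\begin{defn}[\cite{Ya}]\label{def:S}
We put
\[
\tilde{S}(\cX):=\sum_{i\in I:\,a_{i}=1}[D_{\{i\}}^{\circ}]
+\sum_{\substack{\{i,j\}\subset I,\ i\ne j:\\ \gcd(a_{i},a_{j})=1}}
\frac{1-\LL}{a_{i}a_{j}}\,[D_{\{i,j\}}^{\circ}]\in\Lambda.
\]
\end{defn}

Modulo $\LL-1$ only the first sum remains, and it represents $S(X)$.
We prove the main theorem of \cite{Ya}:

\begin{thm}\label{thm:main}
Under Assumption \ref{assu}, all regular snc models $\cX$ of $X$ give
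the same element $\tilde{S}(\cX)\in\Lambda$.
\end{thm}

The proof in \cite{Ya} follows $\tilde{S}$ itself through a blowup. It
treats points on one, two, and three or more components separately, with
subcases for the position of the center and for the common divisors of
the multiplicities. We observe instead that, on any one model,
\[
\tilde{S}(\cX)=\frac{n\zeta_{1}-\zeta_{n}}{n-1}
\]
for suitable $n$, where $\sum_{m}\zeta_{m}T^{m}$ is a motivic zeta
function. The definition of this series has no coprimality conditions
and no rational coefficients, and its invariance under a blowup needs no
case distinction.

The series has the shape of the resolution formula for the zeta function
of Denef and Loeser \cite{DL} and for the volume Poincar\'e series of
Nicaise and Sebag \cite{NS}. Checking such formulas one blowup at a time
is a known technique, for which see \cite{Ve,GLM,LN}, and we claim no
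novelty for Proposition \ref{prop:blowup} below. What is new, to our
knowledge, is the displayed formula for $\tilde{S}(\cX)$. We prove both
statements in full, and use no motivic integration.

\section{Preparatory reductions}

In $\Lambda$ the class $\LL$ is invertible, and
\begin{equation}\label{eq:L}
\LL^{e}=1+e(\LL-1),\qquad(\LL-1)\LL^{e}=\LL-1\qquad(e\in\ZZ).
\end{equation}

\begin{notation}
Let $\cX$ be a regular snc model and let $\nu=(\nu_{i})_{i\in I}$ be any
family of integers. Put $u_{i}:=\LL^{\nu_{i}}T^{-a_{i}}$. Then $u_{i}-1$
is a unit of the ring $\Lambda(\!(T)\!)$ of Laurent series, with inverse
$\sum_{p\ge1}\LL^{-p\nu_{i}}T^{pa_{i}}$. We define
\[
F_{H}:=\frac{(\LL-1)^{\sharp H-1}}{\prod_{i\in H}(u_{i}-1)},\qquad
\zeta(\cX,\nu):=\sum_{\emptyset\ne H\subset I}[D_{H}^{\circ}]\,F_{H},
\]
and we denote by $\zeta_{m}\in\Lambda$ the coefficient of $T^{m}$ in
$\zeta(\cX,\nu)$.
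\end{notation}

The theorem comes down to two statements about this series.

\begin{prop}\label{prop:coeff}
Let $n>1$ be an integer with $n\equiv1\pmod{\prod_{i\in I}a_{i}}$. Then,
whatever $\nu$ is, we have $n\zeta_{1}-\zeta_{n}=(n-1)\tilde{S}(\cX)$.
\end{prop}

\begin{prop}\label{prop:blowup}
Let $f\colon\cY\to\cX$ be an admissible blowup. For every $\nu$ there is
a family of integers $\nu'$, indexed by the components of $\cY_{k}$,
such that $\zeta(\cY,\nu')=\zeta(\cX,\nu)$.
\end{prop}

Indeed, let $\cY\to\cX$ be an admissible blowup. Take any $\nu$, take
$\nu'$ as in Proposition \ref{prop:blowup}, and choose $n>1$ congruent
to $1$ modulo the product of all multiplicities in $\cX_{k}$ and
$\cY_{k}$. Proposition \ref{prop:coeff} gives
$(n-1)\tilde{S}(\cY)=(n-1)\tilde{S}(\cX)$. Since $\Lambda$ is a
$\QQ$-algebra, $\tilde{S}(\cY)=\tilde{S}(\cX)$, and Theorem
\ref{thm:main} follows by weak factorization.

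\section{The coefficients of one model}

We prove Proposition \ref{prop:coeff}. Fix $H$ and let $c_{m}$ be the
coefficient of $T^{m}$ in $F_{H}$. We must show that $nc_{1}-c_{n}$ is
$n-1$ times the coefficient of $[D_{H}^{\circ}]$ in Definition
\ref{def:S}.

If $\sharp H\ge3$, then $F_{H}=0$. If the $a_{i}$, $i\in H$, have a
common divisor $g>1$, then $F_{H}$ is a series in $T^{g}$, and
$c_{1}=c_{n}=0$ because $n\equiv1\pmod{g}$. This leaves exactly the sets
$H$ that occur in Definition \ref{def:S}.

For $H=\{i\}$ with $a_{i}=1$, we have
$c_{m}=\LL^{-m\nu_{i}}=1-m\nu_{i}(\LL-1)$ by (\ref{eq:L}). Hence
$nc_{1}-c_{n}=n-1$.

For $H=\{i,j\}$ with $a_{i}$ and $a_{j}$ coprime, (\ref{eq:L}) gives
\[
c_{m}=(\LL-1)\cdot\sharp\{(p,q)\in\ZZ_{>0}^{2}\mid pa_{i}+qa_{j}=m\}.
\]
Thus $c_{1}=0$. For $m=n$ we are counting the integers $p$ with
$1\le p\le(n-1)/a_{i}$ and $pa_{i}\equiv n\pmod{a_{j}}$. The congruence
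singles out one residue class modulo $a_{j}$, and $(n-1)/a_{i}$ is a
multiple of $a_{j}$, so there are $(n-1)/(a_{i}a_{j})$ of them. Hence
$nc_{1}-c_{n}=(n-1)(1-\LL)/(a_{i}a_{j})$, as required.\qed

\section{The effect of one blowup}

We prove Proposition \ref{prop:blowup}. The connected components of the
center $Z$ can be blown up one after another, and blowing up a divisor
changes nothing. So we may take $Z$ irreducible of codimension $r\ge2$.
Let $E_{0}$ be the exceptional divisor, let $E_{i}$ be the strict
transform of $D_{i}$, and put $A:=\{i\in I\mid Z\subset D_{i}\}$. Then
$f^{*}D_{i}$ is $E_{i}+E_{0}$ for $i\in A$ and $E_{i}$ for $i\notin A$.
In particular, the multiplicities of $E_{i}$ and $E_{0}$ in $\cY_{k}$
are $a_{i}$ and $a_{0}:=\sum_{i\in A}a_{i}$. We set
\[
\nu'_{i}:=\nu_{i}\quad(i\in I),\qquad
\nu'_{0}:=r-\sharp A+\sum_{i\in A}\nu_{i}.
\]
Enlarge $A$ to a set $J$ of $r$ elements by adding new indices, not in
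$I\cup\{0\}$, and put $u_{j}:=\LL$ for each new index $j$. Our choice of
$\nu'_{0}$ then says that
\begin{equation}\label{eq:u0}
u_{0}:=\LL^{\nu'_{0}}T^{-a_{0}}=\prod_{j\in J}u_{j}.
\end{equation}

The sets $\cX_{k}\setminus Z$ and $\cY_{k}\setminus E_{0}$ contribute
equally to the two series. By the normal crossings condition, the ideal
of $Z$ is locally generated by a regular sequence $(x_{j})_{j\in J}$ in
which $x_{i}$ is an equation of $D_{i}$ for $i\in A$. Partition $Z$ into
finitely many locally closed subsets $C$, each contained in one stratum
$D_{H}^{\circ}$ and in one open set carrying such a sequence. It is
enough to show that $f^{-1}(C)$ contributes $[C]F_{H}$ to
$\zeta(\cY,\nu')$.

We have $f^{-1}(C)=C\times\PP^{r-1}$, with homogeneous coordinates
$(y_{j})_{j\in J}$ corresponding to $(x_{j})_{j\in J}$. For $i\in A$,
the divisor $E_{i}$ cuts out the hyperplane $y_{i}=0$. For
$i\in I\setminus A$, the divisor $E_{i}=f^{-1}(D_{i})$ contains
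$f^{-1}(C)$ if $i\in H$ and misses it otherwise. Now decompose
$\PP^{r-1}$ into torus orbits. For $\emptyset\ne P\subset J$, the locus
where the nonzero coordinates are the $y_{j}$, $j\in P$, is isomorphic
to $C\times\GG_{m}^{\sharp P-1}$, and it lies in the stratum of
$\cY_{k}$ indexed by $\{0\}\cup(H\setminus P)$. Its contribution is
therefore
\[
[C](\LL-1)^{\sharp P-1}\cdot
\frac{(\LL-1)^{\sharp(H\setminus P)}}
{(u_{0}-1)\prod_{i\in H\setminus P}(u_{i}-1)}
=[C]F_{H}\cdot\frac{\prod_{j\in P}(u_{j}-1)}{u_{0}-1}.
\]
Here we used
$\sharp P+\sharp(H\setminus P)=\sharp H+\sharp(P\setminus H)$ and the
fact that $u_{j}=\LL$ for $j\in P\setminus H$. These contributions add
up to $[C]F_{H}$, since by (\ref{eq:u0})
\[
\sum_{\emptyset\ne P\subset J}\ \prod_{j\in P}(u_{j}-1)
=\prod_{j\in J}u_{j}-1=u_{0}-1.
\]
This proves Proposition \ref{prop:blowup}, and with it Theorem
\ref{thm:main}.\qed

\section{Closing comments}

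The meaning of the fractions $1/(a_{i}a_{j})$ was left open in
\cite[\S6]{Ya}. Proposition \ref{prop:coeff} offers one. Along the
progression $n\equiv1\pmod{\prod_{i}a_{i}}$, the coefficient $\zeta_{n}$
is an affine function of $n$, and $\tilde{S}(\cX)$ is its constant term.
The fraction is, up to sign, the constant term of the number
$(n-1)/(a_{i}a_{j})$ of ways to write $n$ as $pa_{i}+qa_{j}$ with
$p,q>0$. This parallels the passage from the zeta function to the
motivic nearby fiber in \cite{DL}, where the limit $T\to\infty$ amounts
to extrapolating to $n=0$ from the sufficiently divisible $n$.

In some situations the coefficients are intrinsic. Suppose that $k$ has
characteristic zero and that $X$, of pure dimension $d$, carries a
nowhere vanishing $d$-form $\omega$. Let $\nu_{i}$ be the order of
$\omega$ along $D_{i}$ in the sense of \cite{NS}, and let $K(n)$ be
obtained from $K$ by adjoining an $n$-th root of a uniformizer. The
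formula of Nicaise and Sebag \cite[\S7]{NS} says that
$\LL^{d}\int_{X_{K(n)}}|\omega|$ is given by the expression for
$\zeta_{n}$, with each $D_{H}^{\circ}$ replaced by an \'etale cover of
degree $\gcd(a_{i}\mid i\in H)$. In our progression only covers of
degree one contribute. So for $n$ as in Proposition \ref{prop:coeff} we
get
\[
\tilde{S}(\cX)=\frac{\LL^{d}}{n-1}
\left(n\int_{X}|\omega|-\int_{X_{K(n)}}|\omega|\right)
\quad\text{in }\Lambda.
\]

Finally, one can see why the method stops at the square of $\LL-1$. The
proof of Proposition \ref{prop:blowup} is valid over
$K_{0}(\Var_{k})[\LL^{-1}]$. But take $H=\{i,j\}$ with $a_{i}=1$,
$a_{j}=2$ and $\nu_{i}=0$. For odd $n$, the coefficient of $T^{n}$ in
$F_{H}$ is then
\[
\frac{n-1}{2}(\LL-1)-\nu_{j}\frac{n^{2}-1}{8}(\LL-1)^{2}
\pmod{(\LL-1)^{3}},
\]
and its value at $n=0$ depends on the auxiliary integer $\nu_{j}$.

\end{document}
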